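\documentclass[11pt,tbtags]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\boldsymbol1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[A direct solution of the inverse first-passage problem]
{A direct proof that optimal stopping solves the inverse first-passage problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ekstr\"om and Janson associated an optimal stopping problem with every
distribution on $(0,\infty]$. They proved that its stopping region is a
barrier whose Brownian hitting time has that distribution. We give a short,
self-contained proof of this theorem, which uses neither a prior existence
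result nor a compactness argument. The same method yields the uniqueness of
the barrier, the law of the surviving paths and an optimal stopping time.
\end{abstract}

\maketitle

\section{Introduction}

To solve the inverse first-passage problem is to find a boundary which a
Brownian motion first reaches at a time with a prescribed law.
Anulova \cite{A} proved, for symmetric two-sided boundaries, that a solution
always exists. She solved the problem for discrete laws, extracted a
convergent subsequence of the resulting barriers, and showed that the hitting
times converge along it. Klump and Savov \cite{KS} have extended this argument
to one-sided boundaries and a large class of processes, using
$\Gamma$-convergence. For laws without atoms, Chen, Cheng, Chadam and Saunders
\cite{CCCS} obtained the boundary from the viscosity solution of a variational
inequality. A third approach, due to Beiglb\"ock, Eder, Elgert and Schmock
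\cite{BEES}, rests on a monotonicity principle modelled on optimal transport.

Ekstr\"om and Janson \cite{EJ} identified the solution, for an arbitrary law,
as the stopping region of an optimal stopping problem. After treating discrete
laws, their proof takes a limiting barrier from Anulova's theorem, shows that
the distribution of the surviving paths converges, and recovers the barrier
from the limit by a support argument. Their theorem is the base case of the
recent extension to several stopping times by Deng and Huang \cite{DH}. An
analogue for reflected Brownian motion and laws without atoms is proved by Deng
and Zhang \cite{DZ} by means of viscosity solutions.

In this note we compute the law of the hitting time of the stopping region
directly. That region is the zero set of the gap $w\ge0$ between the pay-off
and the value. Our observation is that, at the times of a discretisation, the
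discrete stopping region lies between $\{w=0\}$ and $\{w\le\delta\}$, where
$\delta$ is the error made in discretising the law. The first inclusion bounds
the survival probability from below, and the second bounds it from above.
Hence none of the three steps just described is needed. In particular, the
existence of a solution comes out of the proof, and no limit of barriers is
ever taken.

The theorems below are those of \cite{EJ}; what is new, to our knowledge, is
the argument in Section~\ref{S:general}. The two preparatory lemmas are also
known in substance, and we include their short proofs. Apart from elementary
properties of Brownian motion, the only result quoted in the proof of the main
theorem is backward induction for finitely many stopping dates.

\section{Setting and main results}

Throughout, $W$ is a standard Brownian motion with continuous paths and
$W_0=0$. The infimum or minimum of the empty set is $\infty$.

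\begin{definition}
A {\em survival distribution function} is a right-continuous, non-increasing
function $g:[0,\infty)\to[0,1]$ with $g(0)=1$. A {\em barrier} is a closed set
$B\subseteq[0,\infty)\times\R$ which, with each point $(t,x)$, contains all
$(t,y)$ with $y\ge x$.
\end{definition}

Thus $g$ may have jumps, may reach $0$, and may have a positive limit at
infinity. A barrier can be written $B=\{(t,x):x\ge b(t)\}$, where the
{\em boundary} $b:[0,\infty)\to[-\infty,\infty]$ is lower semi-continuous. Its
hitting time is
\[\tau_B:=\inf\{t>0:(t,W_t)\in B\}.\]
Because $B$ is closed, for $t>0$ we have $\tau_B>t$ exactly when
$(r,W_r)\notin B$ for all $r\in(0,t]$.

Fix a survival distribution function $g$. Let $\mathcal T[0,t]$ be the set of
$[0,t]$-valued stopping times of $W$, and put
\begin{align}
v(t,x)&:=\inf_{\gamma\in\mathcal T[0,t]}
\E\left[g(t-\gamma)\one_{\{\gamma<t\}}+\one_{\{\gamma=t,\,x+W_t\ge0\}}\right]
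\notag\\
&\phantom:=\inf_{\gamma\in\mathcal T[0,t]}
\E\left[g(t-\gamma)-\one_{\{\gamma=t,\,x+W_t<0\}}\right].
\label{v}
\end{align}
The two pay-offs agree since $g(0)=1$. They are non-negative and
non-decreasing in $x$, and the choice $\gamma=0$ shows that $v(t,x)\le g(t)$.
Hence the gap
\[w(t,x):=g(t)-v(t,x)\]
is non-negative and non-increasing in $x$. The main theorem,
\cite[Theorem 2.3]{EJ}, concerns its zero set.

\begin{theorem}\label{main}
{\bf (The stopping region is a solution.)}
For every survival distribution function $g$, the set
\begin{equation}\label{B}
B:=\{(t,x)\in[0,\infty)\times\R:v(t,x)=g(t)\}
\end{equation}
is a barrier, and $\P(\tau_B>t)=g(t)$ for all $t\ge0$.
\end{theorem}

We also recover the three companion results \cite[Theorems 2.5--2.7]{EJ}.
In their statements, $B$ is the barrier \eqref{B}, and a {\em solution} is any
barrier $C$ such that $\P(\tau_C>t)=g(t)$ for all $t\ge0$.

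\begin{definition}
A barrier with boundary $b$ is {\em standard} if $b(0)=0$ and if $b=-\infty$
on $[t,\infty)$ whenever $b(t)=-\infty$.
\end{definition}

\begin{theorem}\label{unique}
{\bf (Uniqueness.)}
The barrier $B$ is standard, and no other standard barrier is a solution.
\end{theorem}

\begin{theorem}\label{law}
{\bf (The surviving paths.)}
If $C$ is a solution, then $\tau_C=\tau_B$ a.s., and
$\P(W_t\le x,\,\tau_C>t)=v(t,x)$ for all $(t,x)\in[0,\infty)\times\R$.
\end{theorem}

\begin{theorem}\label{opt}
{\bf (An optimal stopping time.)}
For $t>0$ and $x\in\R$, the infimum in \eqref{v} is attained by
\[\gamma_{t,x}:=t\wedge\inf\{s\in[0,t):(t-s,x+W_s)\in B\}.\]
\end{theorem}

Sections~\ref{S:aux}--\ref{S:general} contain the whole proof of
Theorem~\ref{main}. The companion results are deduced in
Sections~\ref{S:unique} and~\ref{S:opt}.

\section{An auxiliary result}\label{S:aux}

Whether a barrier is hit can be decided by observing $W$ at countably many
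fixed times. This fact goes back to \cite[Propositions 1 and 2]{CCCS}, and the
use of independence in the proof is taken from \cite[Lemma 6.2]{EJ}.

\begin{lemma}\label{countable}
Let $C$ be a barrier and $I\subseteq(0,\infty)$ an interval. There is a
countable set $S\subseteq I$ such that, almost surely, if $(r,W_r)\in C$ for
some $r\in I$, then $(r,W_r)\in C$ for some $r\in S$.
\end{lemma}

\begin{proof}
Since $I$ is a countable union of compact intervals, we may assume that
$I=[s,t]$ with $s>0$. Let $D$ be a countable dense subset of
$C\cap(I\times\R)$, and let $S$ consist of the time coordinates of its points.
Put
\[Z:=\sup_{(r,y)\in D}(W_r-y)=W_s+\sup_{(r,y)\in D}(W_r-W_s-y)
\in[-\infty,\infty].\]
The last supremum is independent of $W_s$, whose law has no atoms, so $Z\ne0$
a.s. If the path meets $C$ during $I$, then $Z\ge0$ by continuity, and hence
a.s.\ $Z>0$. This means that $W_r>y$ for some $(r,y)\in D$, and then
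$(r,W_r)\in C$.
\end{proof}

\section{The discrete problem}\label{S:discrete}

This section is a condensed version of \cite[Section 4]{EJ}. A {\em grid} is a
finite, possibly empty, set $T=\{t_1<\dots<t_N\}\subseteq(0,\infty)$. With
$t_0:=0$ and $t_{N+1}:=\infty$, let
\[g_T(t):=g(t_k)\qquad\text{for }t\in[t_k,t_{k+1}),\quad 0\le k\le N.\]
Let $v_T$ be the value \eqref{v} with $g_T$ in place of $g$, and let
$w_T:=g_T-v_T\ge0$.

We recall backward induction, see \cite[Chapter I.1]{PS}. Let $G_0,\dots,G_m$
be bounded and adapted to a filtration $(\mathcal F_i)$, and define $U_m:=G_m$
and $U_i:=G_i\wedge\E[U_{i+1}\mid\mathcal F_i]$. Then the minimum of $\E G_\nu$
over stopping times $\nu\le m$ is $\E U_0$, and it is attained by the first $i$
with $U_i=G_i$.

Now let $t\in(t_k,t_{k+1}]$ be finite. Round $\gamma\in\mathcal T[0,t]$ up to
the next element of $\{0,t-t_k,\dots,t-t_1,t\}$. This gives a stopping time,
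leaves $g_T(t-\gamma)$ unchanged, and can only increase the indicator that is
subtracted in \eqref{v}. Only these finitely many dates therefore matter for
$v_T(t,x)$. By backward induction and the independence of the increments,
\begin{equation}\label{rec}
v_T(t,x)=g_T(t)\wedge\E\,v_T(t_k,x+W_{t-t_k}),\qquad t_k<t\le t_{k+1},
\end{equation}
starting from $v_T(0,x)=\one_{\{x\ge0\}}$.

Running time forwards instead, define the stopping time
\[\sigma_T:=\min\{r\in T:w_T(r,W_r)=0\}.\]

\begin{lemma}\label{discrete}
For all $t\ge0$ and $x\in\R$,
\[\P(\sigma_T>t)=g_T(t)\qquad\text{and}\qquad
\P(W_t\le x,\,\sigma_T>t)=v_T(t,x).\]
\end{lemma}

\begin{proof}
Both identities hold at $t_0=0$. Assume that they hold at $t_k$, and let
$t\in(t_k,t_{k+1}]$ be finite. The function
\[F(x):=\P(W_t\le x,\,\sigma_T>t_k)\]
is continuous and non-decreasing on $[-\infty,\infty]$, with range
$[0,g(t_k)]$. The increment $W_t-W_{t_k}$ is symmetric and independent of the
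path up to $t_k$, so $F(x)=\E\,v_T(t_k,x+W_{t-t_k})$. Thus \eqref{rec} reads
$v_T(t,x)=g_T(t)\wedge F(x)$.

If $t<t_{k+1}$, then $\{\sigma_T>t\}=\{\sigma_T>t_k\}$ and
$g_T(t)=g(t_k)\ge F$, and both identities follow. If $t=t_{k+1}$, let
$a\in[-\infty,\infty]$ be the smallest solution of $F(a)=g_T(t)$. Then
$w_T(t,x)=0$ exactly when $x\ge a$, so
$\{\sigma_T>t\}=\{\sigma_T>t_k,\,W_t<a\}$. Hence
\[\P(W_t\le x,\,\sigma_T>t)=F(a\wedge x)=g_T(t)\wedge F(x).\]
This is the second identity, and $x\to\infty$ gives the first.
\end{proof}

\section{The general case}\label{S:general}

Note that $g_T\ge g$, and let $\delta_T:=\sup_{t\ge0}(g_T(t)-g(t))$. Adding
points to $T$ does not increase $\delta_T$. Moreover, $\delta_T$ can be made
arbitrarily small: by right-continuity, the times $\inf\{t:g(t)\le j/n\}$,
$0\le j<n$, are positive, and $\delta_T\le1/n$ if $T$ contains those that are
finite.

It is immediate from \eqref{v} that
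\begin{equation}\label{approx}
v\le v_T\le v+\delta_T.
\end{equation}
Consequently $|w_T-w|\le\delta_T$ everywhere, and $0\le w_T\le w$ at the times
of $T$, where $g_T=g$. This gives the two inclusions on which the proof rests:
for $r\in T$ and $x\in\R$,
\begin{equation}\label{key}
w(r,x)=0\quad\Longrightarrow\quad w_T(r,x)=0
\quad\Longrightarrow\quad w(r,x)\le\delta_T.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove three claims.

\smallskip\noindent
\emph{Claim 1:} $w$ is lower semi-continuous, and $B$ is a barrier.

By Lemma~\ref{discrete}, $w_T(t,x)=\P(W_t>x,\,\sigma_T>t)$. For each path, the
set of $(t,x)$ with $W_t>x$ and $\sigma_T>t$ is open in $[0,\infty)\times\R$, so
$w_T$ is lower semi-continuous by Fatou's lemma. So is $w$, as a uniform limit
of such functions. Hence $B=\{w\le0\}$ is closed, and it is a barrier because
$w$ is non-increasing in $x$.

\smallskip\noindent
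\emph{Claim 2:} $\P(\tau_B>t)\ge g(t)$ for $t>0$.

Take $S$ from Lemma~\ref{countable}, applied to $B$ and $I=(0,t]$, and let
$T_1\subseteq T_2\subseteq\cdots$ be grids with union $S$. The events
\[A_n:=\{w(r,W_r)>0\text{ for all }r\in T_n\}\]
then decrease to $\{\tau_B>t\}$, up to a null set. By the first implication in
\eqref{key}, $A_n\supseteq\{\sigma_{T_n}>t\}$. Lemma~\ref{discrete} gives
$\P(A_n)\ge g_{T_n}(t)\ge g(t)$, and the claim follows.

\smallskip\noindent
\emph{Claim 3:} $\P(\tau_B>t)\le g(t)$ for $t>0$.

Fix $s\in(0,t)$ and let
\[M:=\min_{s\le r\le t}w(r,W_r).\]
The minimum is attained by Claim 1, so $M>0$ on $\{\tau_B>t\}$. (It is
measurable, since $M\le\delta$ says that the path meets the closed set
$\{w\le\delta\}$ during $[s,t]$.) Given $\delta>0$, choose a grid $T$ containing
$s$ and $t$ with $\delta_T\le\delta$. If $M>\delta$, then
$\sigma_T\notin(s,t]$ by the second implication in \eqref{key}. Thus, by
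Lemma~\ref{discrete},
\[\P(M>\delta)\le\P(\sigma_T\le s)+\P(\sigma_T>t)=1-g(s)+g(t).\]
Letting $\delta\searrow0$ gives $\P(\tau_B>t)\le1-g(s)+g(t)$, and letting
$s\searrow0$ proves the claim.

\smallskip
Claims 2 and 3 show that $\P(\tau_B>t)=g(t)$ for $t>0$. Both sides are
right-continuous, so this holds for $t=0$ as well.
\end{proof}

\begin{remark}
Intersect the events in Claim 2 with $\{W_t\le x\}$. Lemma~\ref{discrete} and
\eqref{approx} give $\P(A_n\cap\{W_t\le x\})\ge v_{T_n}(t,x)\ge v(t,x)$, and
therefore
\begin{equation}\label{lower}
\P(W_t\le x,\,\tau_B>t)\ge v(t,x).
\end{equation}
For $t=0$ both sides equal $\one_{\{x\ge0\}}$.
\end{remark}

\section{Uniqueness of the solution}\label{S:unique}

Any solution can be compared with the same discrete problems. The inequality
$u\le v_T$ below is a stochastic order comparison of the kind used by Klump and
Kolb \cite{KK} and in \cite{KS}. The use of two ordered hitting times with a
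common law is in the spirit of Loynes' argument \cite{L} for Root's barrier.

\begin{proof}[Proof of Theorem~\ref{law}]
Let $u(t,x):=\P(W_t\le x,\,\tau_C>t)$, and let $T$ be a grid. Then
$u(0,\cdot)=v_T(0,\cdot)$, and for $t_k<t\le t_{k+1}$,
\[u(t,x)\le g_T(t)\wedge\P(W_t\le x,\,\tau_C>t_k)
=g_T(t)\wedge\E\,u(t_k,x+W_{t-t_k}).\]
By \eqref{rec} and induction on $k$, $u\le v_T$. As $T$ is arbitrary,
\eqref{approx} yields $u\le v$.

If $(t,x)\in C$ and $t>0$, then $\tau_C>t$ forces $W_t<x$. Hence
$g(t)=u(t,x)\le v(t,x)$, which shows that
\begin{equation}\label{incl}
C\cap\{t>0\}\subseteq B.
\end{equation}
Thus $\tau_B\le\tau_C$. The two times have the same law by Theorem~\ref{main},
so they are a.s.\ equal. Now \eqref{lower} says that $u\ge v$.
\end{proof}

To pass from hitting times to barriers we use a support argument, as in
\cite[Proposition 3.1]{EJ}.

\begin{proof}[Proof of Theorem~\ref{unique}]
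Let $b$ be the boundary of $B$. From $v(0,x)=\one_{\{x\ge0\}}$ we get $b(0)=0$.
If $b(t)=-\infty$, then the choice $\gamma=t$ gives
$g(t)=v(t,x)\le\P(x+W_t\ge0)$ for every $x$, so $g(t)=0$. Then $v=g=0$, and
hence $b=-\infty$, at all later times. Thus $B$ is standard.

Let $C$ be a standard solution, with boundary $c$. It agrees with $B$ at time
$0$, and $C\subseteq B$ by \eqref{incl}. Let $t>0$ and $x<c(t)$. It remains to
show that $(t,x)\notin B$, which by Theorem~\ref{law} means that
\[\P(W_t>x,\,\tau_C>t)>0.\]
Choose $s\in(0,t)$ with $g(s)>0$. The event $\{\tau_C>s\}$ has positive
probability, and $W_s<c(s)$ on it. By the Markov property, it suffices to prove
that a Brownian motion started at time $s$ from any $y<c(s)$ has positive
probability of staying strictly below $c$ on $[s,t]$ and ending strictly above
$x$.

Since $C$ is closed, the continuous paths from $y$ with these properties form
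an open set in the uniform topology. Wiener measure charges every non-empty
open set, so it is enough to exhibit one such path. As $C$ is standard and
$c(t)>-\infty$, we have $c>-\infty$ on $[s,t]$, and $c$ is bounded below there
by lower semi-continuity. Fix $z\in(x,c(t))$ and a real number
$L<\min\{y,z,\inf_{[s,t]}c\}$. For small $\epsilon>0$ we have $c>y$ on
$[s,s+\epsilon]$ and $c>z$ on $[t-\epsilon,t]$. The polygonal path through
$(s,y)$, $(s+\epsilon,L)$, $(t-\epsilon,L)$ and $(t,z)$ is then as required.
\end{proof}

\section{An optimal stopping time}\label{S:opt}

As in \cite[Section 7]{EJ}, we apply Fatou's lemma to discrete optimal stopping
times. Here they are controlled by \eqref{key}.

\begin{proof}[Proof of Theorem~\ref{opt}]
Write $\gamma:=\gamma_{t,x}$. If $(t,x)\in B$, then $\gamma=0$ and the pay-off
is $g(t)=v(t,x)$. Assume therefore that $(t,x)\notin B$. Take $S$ from
Lemma~\ref{countable}, applied to $I=(0,t)$ and the barrier
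\[\{(s,y):0\le s\le t,\ (t-s,x+y)\in B\}.\]
Choose increasing grids $T_n$ containing $t$ such that $\delta_{T_n}\to0$ and
$\bigcup_nT_n\supseteq\{t-s:s\in S\}$. By the backward induction in
Section~\ref{S:discrete}, $v_{T_n}(t,x)$ is attained by
\[\gamma_n:=t\wedge\min\{s\ge0:t-s\in T_n,\ w_{T_n}(t-s,x+W_s)=0\}.\]

Almost surely on $\{\gamma<t\}$, there is an $s\in S$ with $w(t-s,x+W_s)=0$.
The first implication in \eqref{key} gives $\gamma_n\le s<t$ for large $n$.
Hence
\[\limsup_{n\to\infty}\one_{\{\gamma_n=t\}}\le\one_{\{\gamma=t\}}
\qquad\text{a.s.}\]
If $0\le a<\gamma$, then $s\mapsto w(t-s,x+W_s)$ has a positive minimum on
$[0,a]$. The second implication in \eqref{key} gives $\gamma_n>a$ for large
$n$, so $\liminf_n\gamma_n\ge\gamma$. Since $g_{T_n}\ge g$, and $g$ is
non-increasing and right-continuous,
\[\liminf_{n\to\infty}g_{T_n}(t-\gamma_n)\ge g(t-\gamma).\]
The pay-offs are non-negative, so the last two displays and Fatou's lemma give
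\[\E\left[g(t-\gamma)-\one_{\{\gamma=t,\,x+W_t<0\}}\right]
\le\liminf_{n\to\infty}v_{T_n}(t,x)=v(t,x).\]
Thus $\gamma$ is optimal.
\end{proof}

\end{document}
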